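\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ract}{\triangleleft}
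\DeclareMathOperator{\res}{res}

\begin{document}

\title{Orders of Smoothing for Products of Longitudinal Operators on Classical and Quantum Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yuncken attached operator ideals $\cJ_S$ to the equivariant fibrations of the flag variety of $\CC^n$, and proved that $\cJ_S\cap\cJ_T=\cJ_{S\cup T}$. The underlying compactness theorem has since been extended to all compact Lie groups and to $\SU_q(n)$. We prove it for the $q$-deformation of every compact semisimple group, $0<q\le1$, in a quantitative form: a product of longitudinal smoothing operators involving all the simple roots gains a positive Sobolev order, which can be chosen independently of $q$. For $q<1$ this means exponential decay in the highest weight.

For $\SU(n)$ and $\SU_q(n)$ we find the best order, for every sequence of fibrations. It is the length of a shortest walk in the Dynkin diagram.
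\end{abstract}

\section{Introduction}

A flag in $\CC^3$ is a point of the projective plane together with a line through it. Given a function of flags, average it over the points of the line, and then over the lines through the point. Neither operation is compact. Their product has norm $1/(m+1)$ on the representation of $\SU(3)$ with highest weight $(m,0,-m)$ and vanishes on the other irreducibles, so it gains exactly one derivative. For the quantum group $\SU_q(3)$ the norm becomes $1/[m+1]$, where $[x]=(q^x-q^{-x})/(q-q^{-1})$. In this article we show that a gain of this kind occurs on every classical or quantum flag variety, and we compute it in type $A$.

Let $\K$ be a compact semisimple group with simple roots $\Sigma$. Each $S\subseteq\Sigma$ determines a subgroup $\K_S$, a fibration $\cX\to\cX_S=\K/\K_S$ of the flag variety, and an ideal $\cJ_S$ containing the longitudinal pseudodifferential operators of negative order. The main theorem of Yuncken \cite{Y10}, which was motivated by the index theory of the Bernstein--Gelfand--Gelfand complex, states that $\cJ_S\cap\cJ_T=\cJ_{S\cup T}$ for products of special unitary groups. The compactness statement behind it was extended to all compact Lie groups in \cite{Y13}, by methods of foliation theory. Voigt and Yuncken \cite[\S7]{VY} point out that they have no analogue of that result for quantum groups, and they treat $\SU_q(n)$ by direct calculation in Gelfand--Tsetlin bases. We know of no treatment of the quantum groups of other types.

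\bigskip

These theorems rest on the notion of essential orthotypicality from \cite{Y10}, to which we add a rate. Fix $q\in(0,1]$ and a Weyl-invariant norm $|\cdot|$ on the real span of the weights. Put
$$\ip{\lambda}=[1+|\lambda|].$$
This is $1+|\lambda|$ when $q=1$, and is comparable to $q^{-|\lambda|}$ when $q<1$. We keep the notation $\K_S$ for the corresponding quantum subgroup of $\K_q$, and write $p_\sigma$ for the isotypical projection of $\sigma\in\hat\K_S$.

\begin{definition}
The subgroups $\K_S$ and $\K_T$ are \emph{essentially orthotypical of order} $\delta>0$ if, for all $\sigma\in\hat\K_S$ and $\tau\in\hat\K_T$, the norm of $p_\sigma p_\tau$ on the irreducible $\K_q$-module $V(\lambda)$ is $O(\ip{\lambda}^{-\delta})$.
\end{definition}

The original notion asks only that these norms tend to zero. Our first result (Theorem \ref{main}) gives a $\delta>0$, depending only on $\K$, such that $\K_S$ and $\K_T$ are essentially orthotypical of order $\delta$ for every $q\in(0,1]$ whenever $S\cup T=\Sigma$. It applies to products with any number of factors, and it yields
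$$\cJ_S\cap\cJ_T=\cJ_{S\cup T}\qquad\text{for every }\K_q\text{ and all }S,T\subseteq\Sigma.$$

Our second result (Theorem \ref{sharp}) concerns $\SU(n)$ and $\SU_q(n)$, with $\Sigma=\{1,\dots,n-1\}$ and the supremum norm on weights. For proper subsets $S_1,\dots,S_N$ of $\Sigma$ put
\begin{equation}\label{gamma}
\gamma(S_1,\dots,S_N)=\min\Big\{\sum_{j=1}^{N-1}|k_j-k_{j+1}|\;:\;k_j\in\Sigma\setminus S_j\Big\}.
\end{equation}
A product of longitudinal smoothing operators along $S_1,\dots,S_N$ gains every Sobolev order less than $\gamma$, and in general no order greater than $\gamma$. Note that $\gamma\ge1$ exactly when $\bigcup_jS_j=\Sigma$. For smoothing operators in the setting of \cite{Y10}, this replaces compactness by the optimal number of derivatives (Corollary \ref{classical}). We do not decide when the order $\gamma$ itself is attained.

\begin{question}
What is the best order outside type $A$?
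\end{question}

The $\delta$ produced below is explicit but small, and we make no claim that it is optimal.

\begin{remark}
For $q=1$, the existence of some positive gain is an instance of the smoothing of Radon transforms under H\"ormander's condition \cite{CNSW}. What is new in Theorem \ref{main} is the quantum case and the uniformity in $q$. For $q=1$, $N=2$ and maximal $S_1,S_2$, the operator in Theorem \ref{sharp}(ii) is the Radon transform between two complex Grassmannians, whose spectrum is known \cite{Gr}. For the two ends of the diagram, where $\gamma=n-2$, explicit formulas appear in \cite{Y10} and \cite{VY}.
\end{remark}

\bigskip

The plan of the proof of Theorem \ref{main} is borrowed from the theory of Radon transforms \cite{CNSW}: pass from $X$ to a power of $X^*X$, discard a small singular set, and integrate by parts on the rest. Here the singular set is a neighbourhood of the complement of the big Schubert cell, which we control with Soibelman's representations. Integration by parts is replaced by a commutator identity, a form of the familiar fact that the Chevalley generators act by twisted inner derivations on the quantum big cell. The remaining ingredient is a subelliptic estimate, uniform in $q$, which we obtain by applying the Schwarz lemma to the dynamical Weyl group of \cite{EV}.

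\section{Quantized semisimple groups}\label{groups}

Let $\K$ be compact, semisimple and simply connected, with maximal torus $\T$, Weyl group $W$, positive roots $R^+$ and half-sum of positive roots $\rho$. We identify $\Sigma$ with its index set. The invariant form is any one for which all $d_i=(\alpha_i,\alpha_i)/2$ lie in $\{1,2,3\}$, a convention which passes to subdiagrams. Put $q_i=q^{d_i}$, and let $[x]_i$ be the $q$-number in base $q_i$. We follow \cite{NT} for $U_q(\mathfrak g)$, so that
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad E_i^*=F_iK_i .$$
The element $K_\beta$ acts on weight $\mu$ by $q^{(\beta,\mu)}$, and $K_i=K_{\alpha_i}$. Modules are finite dimensional, unitary and of type 1, and $V_0$ is the zero weight space of $V$. Standard facts used without reference can be found in \cite{KS,NTbook}.

The algebra $\cO(\K_q)\subset C(\K_q)$ is spanned by the matrix coefficients $c_{x,y}(Z)=\ip{x,Zy}$. They satisfy $c_{x,y}c_{x',y'}=c_{x\otimes x',y\otimes y'}$ and $\|c_{x,y}\|\le\|x\|\|y\|$. The formula $c_{x,y}\ract Z=c_{Z^*x,y}$ defines a right action of $U_q(\mathfrak g)$, with
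\begin{equation}\label{leibniz}
(ab)\ract F_i=(a\ract F_i)(b\ract K_i^{-1})+a\,(b\ract F_i).
\end{equation}

The subgroup $\K_S$ of $\K_q$ is generated by $\T$ and the $E_i,F_i$ with $i\in S$. Its data are denoted by $W_S$, $R_S^+$, $\rho_S$, and $w_S$ is the longest element of $W_S$. We put $w_0=w_\Sigma$. Let $\res_S:C(\K_q)\to C(\K_S)$ be the restriction map, and $h_S$ the Haar state of $\K_S$, which we also regard as a state on $C(\K_q)$. If $x,y$ have weights $\mu,\mu'$, then
\begin{equation}\label{kms}
h_S(a\,c_{x,y})=q^{(2\rho_S,\mu+\mu')}h_S(c_{x,y}\,a)\qquad(a\in C(\K_q)).
\end{equation}

We realize each module on a Hilbert space which, together with its weight decomposition, is independent of $q$, with $E_i$ and $F_i$ continuous in $q\in(0,1]$ (see \cite[\S5]{NT}). It then makes sense to keep a module or a vector \emph{fixed} as $q$ varies. The notation $A\lesssim B$ means $A\le Cq^{-C}B$, where $C$ may depend on $\K$ and on finitely many fixed data, but not on $q$ or any other variable.

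Let $q<1$ for the rest of this section. The $R$-matrix $\cR$ is the product of the operator acting by $q^{(\mu,\mu')}$ on tensors of weights $\mu,\mu'$ with a sum $1+\sum_{\beta>0}\Theta_\beta$, where $\Theta_\beta\in U^-_{-\beta}\otimes U^+_\beta$. We have $\cR^*=\cR_{21}$ and $\cR\Delta(\cdot)\cR^{-1}=\Delta^{\mathrm{op}}$, so that
\begin{equation}\label{rtt}
c_{x',y'}\,c_{x,y}=c_{\cR^*(x\otimes x'),\,\cR^{-1}(y\otimes y')}.
\end{equation}
The product formula for $\cR$ shows that $\|\cR^{\pm1}-1\|\lesssim1-q$ on fixed modules. Hence, for fixed vectors,
\begin{equation}\label{comm}
\|c_{x,y}c_{x',y'}-c_{x',y'}c_{x,y}\|\lesssim1-q .
\end{equation}
Choose unit vectors $x_w\in V(\rho)$ of weight $w\rho$, and put
$$t_w=c_{x_w,x_e},\qquad t=t_{w_0}.$$
If $a=c_{x,y}$ with $x,y$ of weights $\mu,\mu'$, then
\begin{equation}\label{qcomm}
ta=q^{-(\rho,\mu+\mu')}at,\qquad t^*a=q^{-(\rho,\mu+\mu')}at^*.
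\end{equation}
The first relation is a case of \eqref{rtt}, and the second is the adjoint of the first applied to $a^*$. In particular $t$ is normal. The same argument shows that any coefficient between a lowest and a highest weight vector is normal.

For $w\in W$ let $\theta_w=\bigoplus_{\tau\in\T}\pi_w\otimes\pi_\tau$ be the sum of Soibelman's representations of $C(\K_q)$ attached to $w$, and put $I_w=\ker\theta_w$. We need three facts (\cite{So}; see \cite[\S\S2--3]{NT}).
\begin{itemize}
\item[(S1)] If $\ell(vu)=\ell(v)+\ell(u)$, then $(\theta_v\otimes\theta_u)\Delta$ has kernel $I_{vu}$. This is because $\pi_v\otimes\pi_u\cong\pi_{vu}$, and $\pi_\tau\otimes\pi_u\cong\pi_u\otimes\pi_{\tau'}$ for some $\tau'\in\T$.
\item[(S2)] For $v\in W_S$, $\theta_v$ factors through $\res_S$, and $I_{w_S}=\ker\res_S$. The last assertion is the faithfulness statement in \cite[Theorem 3.1]{NT}, applied to the semisimple part of $\K_S$.
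\item[(S3)] If $x\in V(\rho)$ has weight strictly lower than $u\rho$, then $\theta_u(c_{x,x_e})=0$.
\end{itemize}

\section{Harmonic decompositions}

A bounded functional $\varphi$ on $C(\K_q)$ acts on every module by $\ip{x,\hat\varphi y}=\varphi(c_{x,y})$. We have $\|\hat\varphi\|\le\|\varphi\|$, and the convolution $\varphi*\psi=(\varphi\otimes\psi)\Delta$ acts as $\hat\varphi\hat\psi$. The operator $p_S=\hat h_S$ is the projection onto the $\K_S$-fixed vectors; thus $p_\emptyset$ projects onto weight zero. More generally, for vectors $x,y$ in an auxiliary module, the functional $h_S(c_{x,y}\,\cdot\,)$ acts by
$$p_S^{x,y}=(x^*\otimes1)\,p_S\,(y\otimes1).$$
The adjoint of $p_S^{x,y}$ is $p_S^{y,x}$. For fixed $x,y,\lambda$, its action on $V(\lambda)$ is continuous in $q\in(0,1]$. Indeed, $p_S$ projects onto the kernel of $\sum_{i\in S}E_i^*E_i$ in the zero weight space, and the dimension of this kernel is constant.

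The space $L^2(\K_q)$ has inner product $h_\Sigma(f^*g)$. It carries the right regular representation $\hat\varphi f=(\mathrm{id}\otimes\varphi)\Delta f$, and $L^2(\cX_q)=p_\emptyset L^2(\K_q)$. We identify each $\pi\in\hat\K_S$ with its highest weight.

\begin{definition}
Put $\Lambda_S=\sum_{\pi\in\hat\K_S}\ip{\pi}\,p_\pi$. For $s\in\RR$, the Sobolev space $H_S^s$ is the completion of $\cO(\K_q)$ in the norm $\|\Lambda_S^sf\|$. We write $H^s=H^s_\Sigma$.
\end{definition}

For $q=1$, $H^s$ is the usual Sobolev space of $\K$. If $S\subseteq T$, then $\Lambda_S$ and $\Lambda_T$ commute and $\Lambda_S\le\Lambda_T$. The function $\log[1+x]$ is concave and vanishes at $0$, so
\begin{equation}\label{concave}
[1+x+y]\le[1+x][1+y],\qquad [1+x/a]\ge[1+x]^{1/a}\qquad(x,y\ge0,\ a\ge1).
\end{equation}

We recall the algebras of \cite{Y10,VY}. A \emph{harmonic space} is a direct sum of weight spaces of unitary representations of $\K_q$. A bounded operator $A$ between harmonic spaces has a matrix $(p_\sigma Ap_\tau)_{\sigma,\tau\in\hat\K_S}$. Let $\cK_S$ be the norm closure of the operators for which this matrix is finitely supported, and $\cA_S$ the closure of those for which each row and column is finitely supported. Then
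$$\cJ_S=\cK_S\cap\cA\quad\text{is an ideal in}\quad\cA=\bigcap_{T\subseteq\Sigma}\cA_T .$$
Writing $P_F=\sum_{\sigma\in F}p_\sigma$, we have $A\in\cK_S$ if and only if $\|AP_F^\perp\|$ and $\|P_F^\perp A\|$ tend to zero along the finite sets $F\subseteq\hat\K_S$.

\section{Multiplication operators}

Let $M_a$ denote left multiplication by $a$ on $L^2(\K_q)$.

\begin{lemma}\label{mult}
Let $U_1\subseteq\dots\subseteq U_k\subseteq\Sigma$ and $\Omega=\prod_j\Lambda_{U_j}^{s_j}$, with $s_j\in\RR$. There is a constant $C$, depending on $q$ and $\Omega$, such that $\|\Omega M_a\Omega^{-1}\|\le C\ip{\nu}^C\|a\|$ for every $\nu$ and every matrix coefficient $a$ of $V(\nu)$.
\end{lemma}

\begin{proof}
Multiplication is a module map. So for $\pi,\pi'\in\hat\K_{U_j}$ we have $p_{\pi'}M_ap_\pi=0$ unless $\pi'-\pi$ is a weight of $V(\nu)$, and in that case $|\pi'-\pi|\le|\nu|$. Grade $L^2(\K_q)$ by $\mathbb Z^k$, using the integer parts of the norms of the $\K_{U_j}$-types. Then $M_a$ is a sum of at most $(2|\nu|+3)^k$ homogeneous components. Each has norm at most $\|a\|$ and changes each degree by at most $|\nu|+1$. By \eqref{concave}, $\Omega$ is comparable to a function of the degree, and such a change alters that function by a factor at most $C\ip{\nu}^C$.
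\end{proof}

\begin{definition}
Let $\cS_S$ be the linear span of the operators $M_ap_SM_b$, with $a,b\in\cO(\K_q)$.
\end{definition}

For $q=1$ these are the smoothing operators along the cosets of $\K_S$ which have polynomial kernels.

\begin{lemma}\label{normalform}
\begin{enumerate}
\item If $\sigma\in\hat\K_S$, then $p_\sigma\in\cS_S$.
\item If $A_j\in\cS_{S_j}$, then $A_1\cdots A_N$ is a finite sum of operators $M_aXM_b$, where $a,b\in\cO(\K_q)$ and, for some weight vectors $x_j,y_j$,
\begin{equation}\label{X}
X=p_{S_1}^{x_1,y_1}\cdots p_{S_N}^{x_N,y_N}\,p_\emptyset .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Delta c_{x,y}=\sum_zc_{x,z}\otimes c_{z,y}$, summed over an orthonormal weight basis, we have
$$p_S^{x',y'}M_{c_{x,y}}=\sum_zM_{c_{x,z}}\,p_S^{x'\otimes z,\,y'\otimes y}.$$
This lets us move all multiplication operators but the last to the left. As $p_{S_N}=p_{S_N}p_\emptyset$, we obtain (ii). Taking $x',y'$ in the trivial module and using the unitarity of the matrix $(c_{x,z})$, we also get $p_S^{z,y}=\sum_xM_{c_{x,z}}^*p_SM_{c_{x,y}}\in\cS_S$. By Schur orthogonality $p_\sigma$ is a linear combination of such operators, which proves (i).
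\end{proof}

\section{Lattice of ideals}

We can now state the main theorem.

\begin{theorem}\label{main}
Let $\K$ be any simply connected compact semisimple group. There is $\delta>0$ such that the following hold for every $q\in(0,1]$.
\begin{enumerate}
\item Let $S_1,\dots,S_N\subseteq\Sigma$ have union $U$, and let $A_j\in\cS_{S_j}$. Then $A_1\cdots A_N$ is bounded from $H_U^s$ to $H_U^{s+\delta}$, for all $s\in\RR$.
\item If $U=\Sigma$, then $\|p_{S_1}\cdots p_{S_N}\|_{V(\lambda)}\le Cq^{-C}\ip{\lambda}^{-\delta}$, with $C$ independent of $q$ and $\lambda$.
\item For all $S,T\subseteq\Sigma$, we have $\cK_S\cap\cK_T=\cK_{S\cup T}$ and $\cJ_S\cap\cJ_T=\cJ_{S\cup T}$.
\end{enumerate}
\end{theorem}

All three parts will be deduced from the next estimate. Two ingredients of its proof are postponed to Lemmas \ref{smallball} and \ref{subelliptic}. They provide constants $\kappa\in(0,\frac12]$ and $\eta>0$ which depend only on $\K$ and the chosen norm.

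\begin{proposition}\label{decay}
Let $X$ be as in \eqref{X}, with fixed vectors $x_j,y_j$ and $\bigcup_jS_j=\Sigma$. Then $\|X\|_{V(\lambda)}\lesssim\ip{\lambda}^{-\delta}$, where $\delta=\kappa\eta/(8\,\#R^+)$.
\end{proposition}

\begin{proof}
By continuity in $q$ we may assume $q<1$. Put $l=\#R^+$ and $Y=(X^*X)^l$. Then $Y=p_\emptyset Yp_\emptyset=\hat\varphi$, for a functional of the form
$$\varphi(a)=\Phi(g\,\tilde a),\qquad\Phi=h_{T_1}\otimes\dots\otimes h_{T_L}.$$
Here $\tilde a\in C(\K_q)^{\otimes L}$ is the iterated coproduct of $a$, and $g$ is an elementary tensor of fixed matrix coefficients. The sequence $T_1,\dots,T_L$ can be cut into $l$ consecutive strings, each with union $\Sigma$.

\medskip
\emph{Step 1: the cutoff.} Let $0<\epsilon\le1$. Put $r=t^*t$ and $s=t^*(r+\epsilon)^{-1}$, and define
$$\varphi_\epsilon(a)=\varphi(a\,ts),\qquad Y_\epsilon=p_\emptyset\hat\varphi_\epsilon p_\emptyset .$$
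Since $t$ is normal, $1-ts=\epsilon(r+\epsilon)^{-1}$. In particular $\|Y_\epsilon\|\lesssim1$ and $(1-ts)^2\le\epsilon^\kappa(r+\epsilon)^{-\kappa}$. The Cauchy--Schwarz inequality for $\Phi$ and Lemma \ref{smallball} give
\begin{equation}\label{bad}
\|Y-Y_\epsilon\|\le\|g\|\,\big((h_{T_1}*\dots*h_{T_L})((1-ts)^2)\big)^{1/2}\lesssim\epsilon^{\kappa/2}.
\end{equation}

\emph{Step 2: commutator estimates.} Fix $i\in\Sigma$ and put $t'=t\ract F_i$. This is $q_i^{-1/2}$ times a coefficient of $V(\rho)$ between unit vectors of weights $\alpha_i-\rho$ and $\rho$. Thus $\tilde t'$ is $q_i^{-1/2}$ times a sum of boundedly many elementary tensors of coefficients between unit weight vectors of $V(\rho)$. In $\Phi(g\tilde a\tilde t')$ we move $\tilde t'$ to the far left by \eqref{kms}, and then past $g$ by \eqref{comm}. This yields
\begin{equation}\label{trace}
|\varphi(at')-\varphi(t'a)|\lesssim(1-q)\|a\|\qquad(a\in C(\K_q)).
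\end{equation}
By \eqref{qcomm}, $t't=q_itt'$ and $t't^*=q_it^*t'$. Therefore
$$t's-q_ist'=q_i(1-q_i^2)\,t^*\,r\,(q_i^2r+\epsilon)^{-1}(r+\epsilon)^{-1}\,t',$$
which has norm $\lesssim(1-q)/\epsilon$. Now consider the functional
$$\psi_i(a)=\frac{\varphi(at's)-q_i\,\varphi(t'as)}{q_i^{-1}-q_i}.$$
By \eqref{trace}, the numerator differs from $\varphi(a(t's-q_ist'))$ by an amount $\lesssim(1-q)\|as\|$. Since $\|s\|\le1/\epsilon$ and $q_i^{-1}-q_i\ge1-q$, we conclude that $\|\psi_i\|\lesssim1/\epsilon$.

\medskip
\emph{Step 3: integration by parts.} Let $x,y\in V(\lambda)$ have weights $-\alpha_i$ and $0$. Put $a=c_{x,y}$ and $b=a\ract F_i$. By \eqref{qcomm}, $ta=q_iat$ and $tb=bt$. Applying \eqref{leibniz} to the first relation gives $q_i^2t'a+tb=q_i^2bt+q_iat'$, that is,
$$(q_i^{-1}-q_i)\,bt=at'-q_i\,t'a .$$
Multiply on the right by $s$ and apply $\varphi$. The result is
$$\ip{x,F_iY_\epsilon y}=\varphi_\epsilon(b)=\psi_i(c_{x,y}).$$
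Hence $\|F_iY_\epsilon\|_{V(\lambda)}\lesssim1/\epsilon$ for every $i$, and Lemma \ref{subelliptic} gives $\|Y_\epsilon\|_{V(\lambda)}\lesssim\epsilon^{-1}\ip{\lambda}^{-\eta}$. Combining this with \eqref{bad} for $\epsilon=\ip{\lambda}^{-\eta/2}$, we find
$$\|X\|_{V(\lambda)}^{2l}=\|Y\|_{V(\lambda)}\lesssim\ip{\lambda}^{-\kappa\eta/4}.\eqno\qedhere$$
\end{proof}

The first postponed lemma says that a long convolution of Haar states has little mass near the complement of the big cell. For a state $\varphi$ and $a\ge0$, we write $\varphi(a^{-\kappa})$ for the increasing limit of $\varphi((a+\epsilon)^{-\kappa})$ as $\epsilon\to0$.

\begin{lemma}\label{smallball}
Let $q<1$ and $\kappa=1/(2\max_{\beta\in R^+}(\rho,\beta))$. Suppose that $T_1,\dots,T_L$ can be cut into $l=\#R^+$ consecutive strings, each with union $\Sigma$. Then
$$(h_{T_1}*\dots*h_{T_L})\big((t^*t)^{-\kappa}\big)\le2^{lL}.$$
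\end{lemma}

\begin{proof}
Put $r_w=t_w^*t_w$. Let $\varphi$ be a state which vanishes on $I_w$, and let $S\subseteq\Sigma$. Write $w=vu$, with $v\in W_S$ and $u$ the shortest element of $W_Sw$, and put $w'=w_Su$. We claim that $h_S*\varphi$ vanishes on $I_{w'}$ and that
\begin{equation}\label{step}
(h_S*\varphi)(r_{w'}^{-\kappa})\le2^l\,\varphi(r_w^{-\kappa}).
\end{equation}

Consider $\Gamma=(\res_S\otimes\theta_u)\Delta$, which takes values in $C(\K_S)\otimes\theta_u(C(\K_q))$. By (S1) and (S2), $\ker\Gamma=I_{w'}\subseteq I_w$. So $\varphi=\psi\circ\Gamma$ for some state $\psi$ on the tensor product. Put $\psi_2=\psi(1\otimes\,\cdot\,)$. The invariance of the Haar state gives
$$h_S*\varphi=(h_S\otimes\psi)(\Delta\otimes\mathrm{id})\Gamma=(h_S\otimes\psi_2)\Gamma,$$
which vanishes on $I_{w'}$.

The vector $x_u$ is a highest weight vector for $\K_S$, of weight $\mu=u\rho$. The $\K_S$-module it generates contains $x_{zu}$ for all $z\in W_S$, and its weights other than $\mu$ are lower than $\mu$. By (S3),
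$$\Gamma(t_{zu})=g_z\otimes\theta_u(t_u),\qquad\text{where } g_z=\res_S(c_{x_{zu},x_u}).$$
Take first $z=v$. As $\|g_v\|\le1$, the commuting elements $\Gamma(r_w)$ and $1\otimes\theta_u(r_u)$ satisfy $\Gamma(r_w)\le1\otimes\theta_u(r_u)$. Hence $\psi_2(\theta_u(r_u)^{-\kappa})\le\varphi(r_w^{-\kappa})$. Take next $z=w_S$, and put $g=g_{w_S}$. Since $h_S\otimes\psi_2$ is a product state,
$$(h_S*\varphi)(r_{w'}^{-\kappa})=h_S((g^*g)^{-\kappa})\;\psi_2(\theta_u(r_u)^{-\kappa}).$$

It remains to bound the first factor. The element $g$ is normal, and $g^m$ is the coefficient between unit lowest and highest weight vectors in the $\K_S$-module of highest weight $m\mu$. Schur orthogonality and the quantum Weyl dimension formula give
$$h_S((g^*g)^m)=\frac{q^{-(2\rho_S,m\mu)}}{\dim_q(m\mu)}=\prod_{\beta\in R_S^+}\frac{1-q^{2(\rho,\beta)}}{1-q^{2(\rho+m\mu,\beta)}}\qquad(m=0,1,2,\dots).$$
These are the moments of $\prod_\beta q^{2(\mu,\beta)n_\beta}$, where the $n_\beta$ are independent geometric random variables with ratios $q^{2(\rho,\beta)}$. Moments determine a measure on $[0,1]$, so the product formula also holds for $m=-\kappa$; the series converge because $\kappa(\mu,\beta)\le\frac12\le\frac12(\rho,\beta)$. The same inequality bounds each factor by $1+q^{(\rho,\beta)}\le2$. This proves \eqref{step}.

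Start from the state $h_\emptyset$, which vanishes on $I_e$ and has $h_\emptyset(r_e^{-\kappa})=1$, and apply the claim with $S=T_L,\dots,T_1$ in turn. Each step either increases the length of $w$ or leaves $w$ unchanged. If a string with union $\Sigma$ leaves $w$ unchanged, then $s_iw<w$ for all $i$, so $w=w_0$. The process therefore ends at $w_0$. As $h_{T_L}*h_\emptyset=h_{T_L}$, the lemma follows.
\end{proof}

The second lemma is the subelliptic estimate.

\begin{lemma}\label{subelliptic}
There is $\eta>0$ such that, for all $q<1$, all $\lambda$ and all $v\in V(\lambda)_0$,
$$\ip{\lambda}^\eta\|v\|\le3q^{-3}\big(\|v\|+\max_i\|F_iv\|\big).$$
\end{lemma}

\begin{proof}
Let $N_i$ be the operator on $V(\lambda)_0$ which equals $k$ on the vectors of spin $k$ for the $i$th copy of $U_{q_i}(\mathfrak{sl}_2)$. Then $F_i^*F_i=[N_i]_i[N_i+1]_i$ on $V(\lambda)_0$. Put
$$B_i(z)=\prod_{j=1}^{N_i}\frac{[j-z]_i}{[j+z]_i}=\prod_{j=1}^{N_i}\frac{q_i^{2z}-q_i^{2j}}{1-q_i^{2j}q_i^{2z}}.$$
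Given a reduced word $w_0=s_{i_1}\cdots s_{i_l}$, define positive integers $c_k=(\rho,s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}^\vee)$, and put
$$B(z)=B_{i_1}(c_1z)\cdots B_{i_l}(c_lz).$$
By \cite[\S\S3--4]{EV}, \emph{$B(z)$ does not depend on the reduced word}. (It is the inverse of the operator denoted there by $A_{w_0,V}(z\rho-\rho)$, restricted to weight zero.)

Let $m$ be a positive integer. Any $i$ can begin a reduced word for $w_0$, and $c_1=1$. So every vector in the range of $B(m)$ lies in the range of $B_i(m)$, and is killed by $E_i^m$ and $F_i^m$, for all $i$. A vector of weight zero with this property generates a quotient of $V(\nu)^*\otimes V(\nu)$, where $\nu=(m-1)\rho$ (\cite{PRV}; see \cite[\S23.3]{Lu} for the quantum case). Thus $B(m)\ne0$ forces $|\lambda|\le(m-1)|2\rho|$. In other words,
$$B(1)=\dots=B(M)=0,\qquad\text{where }M=\lceil|\lambda|/|2\rho|\rceil .$$

Assume $\|v\|=1$, and regard $f=\ip{v,B(z)v}$ as a function of $\zeta=q^{2z}$. Each $B_{i_k}(c_kz)$ is diagonal in an orthonormal basis, with entries which are Blaschke products in $\zeta$. So $f$ is holomorphic near the closed unit disc, $|f|\le1$ on the disc, $f(1)=1$, and $f$ vanishes at $q^2,q^4,\dots,q^{2M}$. The Schwarz lemma gives
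$$|f(\zeta)|\le\prod_{j=1}^M\frac{\zeta-q^{2j}}{1-q^{2j}\zeta}\qquad(q^2<\zeta\le1).$$
Both sides equal $1$ at $\zeta=1$, so we may compare their derivatives there. Write $q=e^{-\hbar}$ and $G_\hbar(k)=\sum_{j=1}^k\hbar\coth(\hbar j)$. After multiplication by $\hbar$, the comparison reads
\begin{equation}\label{log}
\sum_{k=1}^lc_k\,\ip{v,G_{d_{i_k}\hbar}(N_{i_k})v}\ \ge\ G_\hbar(M).
\end{equation}

The function $\hbar\coth(\hbar x)$ is decreasing and is the derivative of $\log[x]$. Also $\hbar\coth\hbar\le1+\hbar$. Hence $G_\hbar(M)\ge\log[M+1]$, and
$$G_{d_i\hbar}(N_i)\le1+3\hbar+\tfrac12\log(1+F_i^*F_i).$$
Put $c=\sum_kc_k$. By Jensen's inequality, \eqref{log} implies
$$[M+1]^{1/c}\le e\,q^{-3}\big(1+\max_i\|F_iv\|^2\big)^{1/2}.$$
By \eqref{concave}, the lemma holds with $\eta=1/(c\max(1,|2\rho|))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta$ be the least of the exponents given by Proposition \ref{decay} for the semisimple parts $\K'_U$ of the subgroups $\K_U$, $U\neq\emptyset$, each with the restricted norm on weights. Part (ii) is a special case of that proposition.

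For (i), Lemmas \ref{mult} and \ref{normalform} reduce us to an operator $X$ of the form \eqref{X}. It acts on each irreducible $\K_U$-module $V^\pi$, and we must show that its norm there is $O(\ip{\pi}^{-\delta})$. The norm is zero unless $V^\pi$ contains the weight zero, which settles the case $U=\emptyset$. If $V^\pi$ contains the weight zero, then the connected centre of $\K_U$ acts trivially, and $V^\pi$ is the irreducible $\K'_U$-module of highest weight $\pi$. The factor $p_{S_j}^{x_j,y_j}$ then vanishes if this centre acts nontrivially on $y_j$, and otherwise equals the operator of the same name for $\K'_U$. Proposition \ref{decay} for $\K'_U$ gives the estimate.

For (iii), put $U=S\cup T$. Every $\K_U$-type contains only finitely many $\K_S$-types and $\K_T$-types, so $\cK_U\subseteq\cK_S\cap\cK_T$. Every $\pi\in\hat\K_U$ occurs in $L^2(\K_q)$, so (i) and Lemma \ref{normalform}(i) give
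\begin{equation}\label{ortho}
\|p_\sigma p_\tau\|_{V^\pi}=O(\ip{\pi}^{-\delta})\qquad(\sigma\in\hat\K_S,\ \tau\in\hat\K_T).
\end{equation}
Let $A\in\cK_S\cap\cK_T$. Then $A$ is a norm limit of operators $AP_FP_{F'}$, with $F\subseteq\hat\K_S$ and $F'\subseteq\hat\K_T$ finite. By \eqref{ortho}, $\|P_FP_{F'}P_G^\perp\|\to0$ along the finite sets $G\subseteq\hat\K_U$. Hence $\|AP_G^\perp\|\to0$. The same applies to $A^*$, so $A\in\cK_U$. Intersecting with $\cA$ gives the statement for the ideals $\cJ_S$.
\end{proof}

\begin{corollary}
Let $\bigcup_jS_j=\Sigma$. If $A_j\in\cJ_{S_j}$, then $A_1\cdots A_N$ is compact on $L^2(\K_q)$. If $q<1$ and $A_j\in\cS_{S_j}$, then $A_1\cdots A_N$ belongs to the Schatten $p$-class for every $p>0$.
\end{corollary}

\begin{proof}
In the first case the product lies in $\bigcap_j\cJ_{S_j}\subseteq\cK_\Sigma$, and the $\K_q$-isotypical projections have finite rank. In the second it is $\Lambda_\Sigma^{-\delta}$ times a bounded operator. The eigenvalues $\ip{\lambda}^{-\delta}$ decay exponentially, while their multiplicities $(\dim V(\lambda))^2$ grow polynomially.
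\end{proof}

\section{Products of longitudinal smoothing operators in type $A$}

From now on $\K=\SU(n)$, all $d_i=1$, and $q\in(0,1]$ is fixed. Constants $C$ may depend on $q$. Weights are vectors in $\RR^n$ with coordinate sum zero, and $|\lambda|=\max_a|\lambda_a|$. The highest root is $\vartheta=(1,0,\dots,0,-1)$.

\begin{theorem}\label{sharp}
Let $S_1,\dots,S_N$ be proper subsets of $\Sigma=\{1,\dots,n-1\}$, and let $\gamma$ be given by \eqref{gamma}.
\begin{enumerate}
\item If $A_j\in\cS_{S_j}$, then $A_1\cdots A_N$ is bounded from $H^s$ to $H^{s+\gamma-\epsilon}$, for all $s\in\RR$ and $\epsilon>0$.
\item For every $m\geq1$, we have $\|p_{S_1}\cdots p_{S_N}\|_{V(m\vartheta)}\ge[m+1]^{-\gamma}=\ip{m\vartheta}^{-\gamma}$.
\end{enumerate}
In particular, $\gamma$ cannot be replaced in (i) by any larger number.
\end{theorem}

No single factor gains regularity in the scale $H^s$, so we use a finer scale built from the Gelfand--Tsetlin chain of subgroups. On $L^2(\cX_q)$ put $L_k=\Lambda_{\{1,\dots,k-1\}}$. These operators commute, and $1=L_1\le\dots\le L_n=\Lambda_\Sigma$. Since we are in weight zero, $L_k$ depends only on the type for the upper left copy of $\SU_q(k)$. For a function $u:\Sigma\to\RR$, define
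$$\Omega_u=\prod_{k=1}^{n-1}(L_{k+1}/L_k)^{u(k)}.$$
If $u$ is the constant $s$, then $\Omega_u=\Lambda_\Sigma^s$. If $u\le u'$, then $\Omega_u\le\Omega_{u'}$.

\begin{proposition}\label{weighted}
Let $S\subsetneq\Sigma$ and $D=\Sigma\setminus S$. Let $u:\Sigma\to\RR$ be $1$-Lipschitz, and put
$$u'(k)=\min_{d\in D}\big(u(d)+|k-d|\big).$$
Then $\Omega_{u'-\epsilon}\,p_S\,\Omega_u^{-1}$ is bounded on $L^2(\cX_q)$ for every $\epsilon>0$.
\end{proposition}

\begin{proof}
For integers $0=a_1\le\dots\le a_n$, let $Q_a$ be the product of the spectral projections $Q_a^k$ of $L_k$ for the intervals $[2^{a_k},2^{a_k+1})$. Put $d_0=\min D$. On the range of $p_S$ we have $L_{d_0}=1$, so $Q_ap_S=0$ unless $a_1=\dots=a_{d_0}=0$. For $k\ge d_0$, let $d(k)$ be the largest element of $D$ not exceeding $k$, and put $e(k)=k-d(k)$. We claim that
\begin{equation}\label{dyadic}
\|Q_ap_S\|\le C\prod_{k=d_0}^{n-1}2^{-e(k)(a_{k+1}-a_k)}.
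\end{equation}

Let $f=p_Sf$ and $f_k=Q_a^k\cdots Q_a^nf$. The projections $Q_a^{k+1},\dots,Q_a^n$ come from operators commuting with $\SU_q(k+1)$. So $f_{k+1}$ is still fixed by $\K_J$, where $J=\{d(k)+1,\dots,k\}\subseteq S$. Its $\SU_q(k+1)$-types $\nu$ all satisfy $\ip{\nu}\ge2^{a_{k+1}}$. If $e(k)\ge1$, we apply Lemma \ref{onestep} below to $\SU_q(k+1)$, with $r=e(k)$, and obtain
$$\|f_k\|\le C\,2^{-e(k)(a_{k+1}-a_k)}\|f_{k+1}\|.$$
If $e(k)=0$ this is trivial. Taking the product over $k$ gives \eqref{dyadic}.

The projection $p_S$ commutes with $L_d$ for $d\in D\cup\{n\}$, since the generators attached to each $i\in S$ either belong to $\SU_q(d)$ or commute with it. Hence $Q_bp_SQ_a=0$ unless $a_d=b_d$ for all such $d$. By \eqref{dyadic}, a nonzero block $\Omega_{u'}Q_bp_SQ_a\Omega_u^{-1}$ has norm at most $C2^E$, where
$$E=\sum_{k\ge d_0}\Big((u'(k)-e(k))(b_{k+1}-b_k)-(u(k)+e(k))(a_{k+1}-a_k)\Big).$$
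Now $u'(k)-e(k)\le u(d(k))\le u(k)+e(k)$. Between consecutive elements of $D\cup\{n\}$ the function $u(d(k))$ is constant, and $a$ and $b$ have the same total increment. Therefore $E\le0$.

For a given value of $a_n=b_n$ there are at most $(1+a_n)^{2n}$ pairs $(a,b)$. This polynomial loss is absorbed by the factor $L_n^{-\epsilon}$ in $\Omega_{u'-\epsilon}=L_n^{-\epsilon}\Omega_{u'}$.
\end{proof}

We used the following estimate, in which the dependence on $x$ matters as much as the dependence on $\lambda$.

\begin{lemma}\label{onestep}
Let $1\le r\le n-2$ and $J=\{n-r,\dots,n-1\}$. For an integer $x\ge0$, let $P_x$ be the projection of $V(\lambda)_0$ onto the sum of the types $\mu$ of $\K_{\{1,\dots,n-2\}}$ with $|\mu|\le x$. Then, with $C$ independent of $x$ and $\lambda$,
$$\|P_x\,p_J\|\le C\big([1+x]/\ip{\lambda}\big)^r .$$
\end{lemma}

\begin{proof}
\emph{Case I: $q=1$.} We reduce to the computation in \cite[Lemmas 8.7 and 8.9, Claim 8.8]{Y10}, which says the following. The irreducible $\SU(r+2)$-modules containing a unit vector of weight zero fixed by the lower right $\SU(r+1)$ are those with highest weight $(m,0,\dots,0,-m)$. The vector is unique up to a scalar. For $x\le m$, its projection onto the types of norm at most $x$ for the upper left $\SU(r+1)$ has length $\binom{x+r}{r}\big/\binom{m+r}{r}$.

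Let $g=P_xg$ and $f=p_Jg$. Put $B=\{n-r,\dots,n\}$, so that $f$ is the average of $g$ over $\SU(B)$. All weights of the $\SU(n-1)$-module generated by $g$ have norm at most $x$. For $j<n-r$, decompose $f$ under $\SU(\{j\}\cup B)\cong\SU(r+2)$, and let $D_j$ multiply the component of type $(m,0,\dots,0,-m)$ by $1+m$. The upper left block of this subgroup lies in $\SU(n-1)$. Applying the quoted formula in each irreducible summand therefore gives
\begin{equation}\label{Dj}
\|D_j^rf\|\le r!\,(1+x)^r\|g\|.
\end{equation}

Let $E_{ab}$ be the elementary matrices. Since $f$ has weight zero, the Casimir operator gives
$$|\lambda|^2\|f\|^2\le(\lambda,\lambda+2\rho)\|f\|^2=\sum_{a\ne b}\|E_{ab}f\|^2 .$$
The terms with $a,b\in B$ vanish. If $a,b\notin B$, then $E_{ab}$ commutes with $\SU(B)$, so $f$ involves only spins at most $x$ for $\SU(\{a,b\})$, and $\|E_{ab}f\|\le(1+x)\|f\|$. If exactly one index $j$ lies outside $B$, then $\|E_{ab}f\|\le\|D_jf\|$. Thus
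$$|\lambda|\,\|f\|\le n\max\big((1+x)\|f\|,\ \max_j\|D_jf\|\big).$$
If $|\lambda|\le n(1+x)$ there is nothing to prove. Otherwise $\|D_jf\|\ge(|\lambda|/n)\|f\|$ for some $j$, and Jensen's inequality gives $\|D_j^rf\|\ge(|\lambda|/n)^r\|f\|$. Together with \eqref{Dj}, this is the required bound for $\|p_JP_x\|$.

\medskip
\emph{Case II: $q<1$.} The Chevalley $*$-automorphism interchanges $K_i^{-1/2}E_i$ with its adjoint and negates weights. It preserves the statement, so we may assume $|\lambda|=\lambda_1$. Put $\K'=\K_{\{1,\dots,n-2\}}$. Recall that $V(\nu)$ restricts to $\K'$ without multiplicities, and that the types which occur are the $\mu\in\nu+\mathbb Z^n$ with $\nu_a\ge\mu_a\ge\nu_{a+1}$ for $a<n$.

Let $e_1,\dots,e_n$ be an orthonormal weight basis of the vector representation $\CC^n$, with weights $\varepsilon_1,\dots,\varepsilon_n$. For dominant $\nu$, let $\Pi:\CC^n\otimes V(\nu)\to V(\nu+\varepsilon_1)$ be a coisometric intertwiner, and put $Zv=\Pi(e_n\otimes v)$. The map $Z$ commutes with $\SU_q(n-1)$. It takes the $\K'$-type $\mu$ to the type $\mu+\varepsilon_n$ by a multiple of a unitary. We claim that, for a unit vector $v\in V(\nu)$ of type $\mu$,
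\begin{equation}\label{pieri}
\|Zv\|^2\ge1-\frac{q^{2(\nu_1-\mu_1)}}{1-q^2}.
\end{equation}

The positive operator $(\cR_{21}\cR)^{-1}$ acts on the summand $V(\nu+\varepsilon_j)$ of $\CC^n\otimes V(\nu)$ by $q^{-2(\nu_j-j+1)}$. The same formula, with $\mu$ in place of $\nu$, holds for the $R$-matrix $\cR'$ of $\K'$ on $\CC^{n-1}\otimes V^\mu$. The first leg of $\cR_{21}$ does not lower weights, so $\cR_{21}$ preserves $\CC^{n-1}\otimes V(\nu)$ and agrees there with $\cR'_{21}$. For $a<n$ we deduce that
$$q^{-2\nu_1}\|\Pi(e_a\otimes v)\|^2\le\|\cR_{21}^{-1}(e_a\otimes v)\|^2=\|(\cR'_{21})^{-1}(e_a\otimes v)\|^2\le q^{-2\mu_1}.$$
On the other hand, the partial quantum trace of $\Pi^*\Pi$ over $\CC^n$ is an intertwiner of $V(\nu)$, hence a scalar. This gives
$$\sum_{a=1}^nq^{n+1-2a}\|\Pi(e_a\otimes v)\|^2=\frac{\dim_qV(\nu+\varepsilon_1)}{\dim_qV(\nu)}=\prod_{j=2}^n\frac{[\nu_1-\nu_j+j]}{[\nu_1-\nu_j+j-1]}\ge q^{1-n}.$$
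Isolating the term $a=n$ proves \eqref{pieri}.

Choose $m_0\geq 0$ with $\sum_{j\ge m_0}q^{2j}/(1-q^2)\le\frac12$, and put $m=\lambda_1-x-m_0$. We may assume that $m>0$ and $P_x\ne0$. Then $\lambda_2\le x$, so $\lambda-m\varepsilon_1$ is dominant. Consider $Z^m:V(\lambda-m\varepsilon_1)\to V(\lambda)$. If $\mu$ is a $\K'$-type of $V(\lambda)$ with $\mu_1\le x$, then $\mu-m\varepsilon_n$ occurs in $V(\lambda-m\varepsilon_1)$. In the successive applications of \eqref{pieri} to this type, the differences of first coordinates are at least $m_0,m_0+1,\dots$. By the choice of $m_0$, it follows that
\begin{equation}\label{Zlower}
\|P_xf\|^2\le2\|(Z^m)^*f\|^2\qquad(f\in V(\lambda)_0).
\end{equation}

Now let $f=p_Jf$. The adjoints of the maps $\Pi$ compose to an isometric intertwiner $V(\lambda)\to(\CC^n)^{\otimes m}\otimes V(\lambda-m\varepsilon_1)$. Let $\xi$ be the image of $f$, and let $\varrho$ be the partial trace of $\xi\xi^*$ over the second factor. Then
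$$\|(Z^m)^*f\|^2=\ip{e_n^{\otimes m},\varrho\,e_n^{\otimes m}}.$$
Because $\xi$ is fixed by $\K_J$, the operator $K_{2\rho_J}\varrho$ is a $\K_J$-intertwiner. The unit vectors $e_{n-r}^{\otimes m}$ and $e_n^{\otimes m}$ lie in one irreducible $\K_J$-submodule, so this intertwiner has the same diagonal entry at both. As $K_{2\rho_J}$ acts on them by $q^{rm}$ and $q^{-rm}$,
$$\|(Z^m)^*f\|^2=q^{2rm}\ip{e_{n-r}^{\otimes m},\varrho\,e_{n-r}^{\otimes m}}\le q^{2rm}\|f\|^2 .$$
With \eqref{Zlower} this gives $\|P_xp_J\|\le Cq^{r(|\lambda|-x)}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) It suffices to treat an operator
$$M_a\,p_{S_1}M_{g_1}p_{S_2}\cdots M_{g_{N-1}}p_{S_N}\,M_b .$$
The outer factors preserve each $H^s$, by Lemma \ref{mult}. Since $p_S=p_\emptyset p_Sp_\emptyset$, each $g_j$ can be replaced by its component of weight zero, so the inner factors act on $L^2(\cX_q)$. Put $u_{N+1}=s$, and define $1$-Lipschitz functions
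$$u_j(k)=\min_{d\in\Sigma\setminus S_j}\big(u_{j+1}(d)+|k-d|\big)-\epsilon/N\qquad(j=N,\dots,1).$$
By Proposition \ref{weighted} and Lemma \ref{mult}, the operators $\Omega_{u_j}p_{S_j}\Omega_{u_{j+1}}^{-1}$ and $\Omega_{u_{j+1}}M_{g_j}\Omega_{u_{j+1}}^{-1}$ are bounded. By \eqref{gamma}, $u_1\ge s+\gamma-\epsilon$. Hence $\Omega_{u_1}\ge\Lambda_\Sigma^{s+\gamma-\epsilon}$, which proves (i).

\medskip
(ii) We use the following model, from Noumi, Yamada and Mimachi \cite{NYM} (see also \cite[\S11.6]{KS}). Let $z_a=c_{e_n,e_a}$ be the coordinates of the quantum sphere, and put $y_k=\sum_{a\le k}z_az_a^*$, so that $y_0=0$ and $y_n=1$. The elements $y_1,\dots,y_{n-1}$ commute and are algebraically independent, and $y_k$ is fixed by $\K_{\Sigma\setminus\{k\}}$. The space $\cP_m$ of polynomials of degree at most $m$ in them is the zero weight space of a copy of
$$\mathrm{Sym}^m\CC^n\otimes(\mathrm{Sym}^m\CC^n)^*\cong\bigoplus_{j=0}^mV(j\vartheta).$$
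On such polynomials the Haar state is a constant multiple of the iterated Jackson integral
$$\int_0^1\!\int_0^{y_{n-1}}\!\!\cdots\int_0^{y_2}d_{q^2}y_1\cdots d_{q^2}y_{n-1},$$
which is the ordinary integral when $q=1$.

Write $p_k=p_{\{k\}}$. Its rank on $\cP_m$ is the difference of the multiplicities of the weights $0$ and $\alpha_k$, namely $\binom{m+n-2}{n-2}$. So its range consists exactly of the polynomials not involving $y_k$. Conditional expectation given the other variables is linear over those variables and, by summing a geometric series, sends
\begin{equation}\label{resample}
y_k^{\,a}\ \longmapsto\ \frac{q^{-a}}{[a+1]}\sum_{b=0}^a(q^2y_{k-1})^b\,y_{k+1}^{\,a-b}.
\end{equation}
This map preserves $\cP_m$, and hence equals $p_k$. (For $q=1$ it is the redistribution step of the Kipnis--Marchioro--Presutti model \cite{KMP}.)

Identify $V(m\vartheta)_0$ with $\cP_m/\cP_{m-1}$, which has the monomials of degree $m$ as a basis. By \eqref{resample}, each $p_k$ has nonnegative entries in this basis. So does each $p_S$, being the limit of the powers of $\prod_{k\in S}p_k$. Put $v_k=q^{-mk}y_k^m$. Comparing coefficients, \eqref{resample} gives
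$$p_kv_k\ge[m+1]^{-1}v_{k\pm1}\qquad\text{whenever }k\pm1\in\Sigma .$$
Suppose that $k'$ is the first element of $\Sigma\setminus S$ met on travelling from $k$ in some direction, with $k'=k$ if $k\notin S$. Since $p_S=p_Sp_j$ for $j\in S$, and $p_Sv_{k'}=v_{k'}$, we obtain
\begin{equation}\label{move}
p_Sv_k\ge[m+1]^{-|k-k'|}\,v_{k'}.
\end{equation}

Let $X=p_{S_1}\cdots p_{S_N}$, and let $k_1,\dots,k_N$ attain the minimum in \eqref{gamma}. Apply the factors of $(X^*X)^i$ to $v_{k_N}$ one at a time. At a factor $p_{S_j}$, travel from the current position towards the target $k_j$, stop at the first element of $\Sigma\setminus S_j$, and use \eqref{move}. Consider the distance travelled so far plus the distance to the current target. Travelling leaves this sum unchanged, and changing the target increases it by at most the distance between the two targets. So the total distance travelled is at most $2i\gamma$, and
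$$(X^*X)^iv_{k_N}\ge[m+1]^{-2i\gamma}\,v_k$$
for some $k$ depending on $i$. Letting $i\to\infty$ shows that the spectral radius of $X^*X$ on $V(m\vartheta)_0$ is at least $[m+1]^{-2\gamma}$.
\end{proof}

Finally, we return to the classical flag variety and allow arbitrary smooth kernels.

\begin{corollary}\label{classical}
Let $\cX$ be the variety of complete flags in $\CC^n$, let $S_1,\dots,S_N\subsetneq\Sigma$, and let $A_j$ be a scalar longitudinal smoothing operator along the fibres of $\cX\to\cX_{S_j}$. Then
$$A_1\cdots A_N:H^s(\cX)\to H^{s+s'}(\cX)$$
is bounded for all $s\in\RR$ and all $s'<\gamma(S_1,\dots,S_N)$. If the $A_j$ are the fibrewise averages, it is unbounded for all $s'>\gamma(S_1,\dots,S_N)$.
\end{corollary}

\begin{proof}
The kernel of $A_j$ is a smooth function on the closed submanifold $\cX\times_{\cX_{S_j}}\cX$ of $\cX\times\cX$. Extend it smoothly to $\cX\times\cX$, and expand it in a Peter--Weyl basis $(f_a)$ of $L^2(\cX)$. This gives
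$$A_j=\sum_{a,b}\beta_{ab}\,M_{f_a}\,p_{S_j}\,M_{f_b},$$
with coefficients decreasing faster than any power of the highest weights. The number of basis elements of a given highest weight and their supremum norms grow polynomially. By Lemma \ref{mult}, Proposition \ref{weighted} therefore holds with $A_j$ in place of $p_{S_j}$, and the proof of Theorem \ref{sharp}(i) applies. The last assertion follows from Theorem \ref{sharp}(ii).
\end{proof}

\end{document}
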